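# A short proof of the Paolini–Stepanov decomposition of normal metric 1-currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paolini and Stepanov proved that every normal one-dimensional metric current is an integral of Lipschitz curves without cancellation of mass. We prove this with one smooth flow in a cube and one weak limit of measures on a compact space. Currents with and without boundary are treated together, and no earlier decomposition or superposition theorem is used. The same construction decomposes every cycle into elementary solenoids of the original space, with no compactness assumption on the support. The decomposition of acyclic currents, on which the original proof rests, becomes a corollary.

## 1. Introduction

### Setting and main theorem

Let $(E,d)$ be a complete metric space. A *current* is a one-dimensional Ambrosio–Kirchheim current [AK]. This is a bilinear functional $T(f\,d\pi)$ of $(f,\pi)\in \mathrm{Lip}_b(E)\times\mathrm{Lip}(E)$ with three properties.

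- *Continuity:* $T(f\,d\pi_k)\to T(f\,d\pi)$ if $\pi_k\to\pi$ pointwise with bounded Lipschitz constants.
- *Locality:* $T(f\,d\pi)=0$ if $\pi$ is constant on a neighbourhood of $\{f\neq0\}$.
- *Finite mass:* $|T(f\,d\pi)|\le \mathrm{Lip}(\pi)\int|f|\,d\mu$ for some finite Borel measure $\mu$.

The least such $\mu$ is denoted by $\|T\|$, its total mass by $\mathbb M(T)$, and its support by $\operatorname{spt}T$. The current is *normal* if there is a finite signed measure $\nu=\partial T$ with $T(1\,df)=\int f\,d\nu$ for all $f\in\mathrm{Lip}_b(E)$. In that case $\mathbb M(\partial T)=|\nu|(E)$. It is a *cycle* if $\nu=0$. As in [PS2], the measures $\|T\|$ and $|\nu|$ are assumed tight, which is automatic when $E$ is separable.

A Lipschitz curve $\gamma:[a,b]\to E$ of length $\ell(\gamma)$ defines the current
$$[\![\gamma]\!](f\,d\pi)=\int_a^b (f\circ\gamma)\,(\pi\circ\gamma)'\,dt,\qquad \mathbb M([\![\gamma]\!])\le\ell(\gamma).$$
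We write $e_t(\gamma)=\gamma(t)$. Integrals of currents are defined by evaluation on each form $f\,d\pi$.

**Theorem 1.** *Let $T$ be a normal current, with $\mu=\|T\|$ and with Jordan decomposition $\partial T=\nu^+-\nu^-$. Let $\Gamma$ be the space of $1$-Lipschitz curves $[0,1]\to\operatorname{spt}T$, with the uniform distance. There is a finite positive Borel measure $\eta$ on $\Gamma$ such that*
$$T=\int_\Gamma[\![\gamma]\!]\,d\eta,\tag{1}$$
$$\mathbb M(T)=\int_\Gamma\mathbb M([\![\gamma]\!])\,d\eta=\int_\Gamma\ell(\gamma)\,d\eta,\tag{2}$$
$$e_{t\#}\eta=\mu_t:=\mu+(1-t)\nu^-+t\nu^+\qquad(0\le t\le1).\tag{3}$$

This contains both parts of the main result of [PS2].

- Since $\nu(E)=0$, (3) gives $\eta(\Gamma)=\mathbb M(T)+\frac12\mathbb M(\partial T)$. With (1) and (2), this yields [PS2, Corollary 3.3].
- If $T$ is a cycle, then $e_{0\#}\eta=e_{1\#}\eta=\|T\|$ and $\eta(\Gamma)=\mathbb M(T)$. Since $\ell\le1$ on $\Gamma$, (2) forces $\mathbb M([\![\gamma]\!])=\ell(\gamma)=1$ almost everywhere. This yields [PS2, Theorem 3.1].

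In [PS2] curves are taken modulo reparametrization. To obtain that formulation, push $\eta$ forward by the continuous quotient map.

### Previous proofs

In $\mathbb R^n$ the decomposition is due to Smirnov [Sm], and Rodríguez-Arenas and Wengenroth [RW] have streamlined his proof. Cycles are handled there by mollification and Liouville's theorem. A current with boundary is first closed up to a cycle in $\mathbb R^{n+1}$, whose curves must then be analysed and cut. Santambrogio [Sa] uses the Dacorogna–Moser flow [DM] instead, but recovers the current only up to a cycle.

In metric spaces, the only proof I know is that of Paolini and Stepanov. It has three parts.

1. Acyclic currents are decomposed by approximation with polyhedral currents, passing through finite-dimensional normed spaces and Banach spaces with the metric approximation property. This is the subject of the paper [PS1].
2. A cycle is lifted to an acyclic current in $E\times[0,1]$. This needs a formula for the mass of the lift, which is proved by a further approximation argument [PS2, Appendix A].
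3. A general normal current is split into a cycle and an acyclic part.

Later work, such as [ST], [CGHS] and [ARV], uses these results as input. Stepanov and Trevisan [ST] deduce from [PS1] a superposition principle for continuity equations. They remark that the implication should be reversible, provided that principle is first established by other means.

### What is new

The proof below needs none of the three parts above. I borrow mollification and flow from [Sm], and linear interpolation of densities from [DM] and [Sa]. The use of countably many Lipschitz coordinates, with a return to $E$ by completeness, comes from Ambrosio and Trevisan [AT, Section 7]. Two observations make these ideas into a short proof.

- **Interpolate between $\|T\|+\nu^-$ and $\|T\|+\nu^+$.** Adding the constant term $\|T\|$ does not affect the continuity equation, but it bounds the speed by $1$. All approximating curves then lie in one compact space, so no tightness estimate is needed and the cycles survive in the limit.
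- **Test only on the forms $p_i\,dp_j$, for a dense sequence of coordinates $p_i$.** These forms determine the current, and the approximations reproduce them exactly. So there is no need to show that the limit curves solve a differential equation, which is the delicate step in superposition principles for continuity equations.

The proof of Theorem 1 occupies Sections 2 and 3. Section 4 proves the solenoid decomposition of [PS2] in a stronger form, and Section 5 recovers the theorem of [PS1].

## 2. Preliminaries

Besides the definition, the proof of Theorem 1 uses two basic facts about currents.

**(F1)** [AK, Proposition 2.7] $\mathbb M(T)$ is the supremum of the finite sums $\sum_kT(f_k\,d\pi_k)$ with $\sum_k|f_k|\le1$ and $\mathrm{Lip}(\pi_k)\le1$.

**(F2)** [AK, Theorem 3.5(iii)] $T(f\,d\pi)$ depends only on the restrictions of $f$ and $\pi$ to $\operatorname{spt}T$.

By (F2) and McShane's extension theorem, $T$ is a current on $\operatorname{spt}T$ with the same mass measure and boundary. So **from now on $T\ne0$, and $E=\operatorname{spt}T$ is complete and separable.**

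### Integrals of curves

For Lipschitz $u,v:[0,1]\to\mathbb R$, the integral $\int_0^1uv'\,dt$ differs from its Riemann–Stieltjes sum on $N$ equal intervals by at most $\mathrm{Lip}(u)\mathrm{Lip}(v)/N$. Therefore:

$(\ast)$ *The integral $\int_0^1uv'\,dt$ is continuous under pointwise convergence of $u$ and $v$ with bounded Lipschitz constants.*

On curves with a given Lipschitz bound, $\gamma\mapsto[\![\gamma]\!](f\,d\pi)$ is thus continuous, and $\gamma\mapsto\mathbb M([\![\gamma]\!])$ is lower semicontinuous by (F1). If $\eta$ is a finite measure on Lipschitz curves with $\int\ell\,d\eta<\infty$, then $\int[\![\gamma]\!]\,d\eta$ is a current, by dominated convergence. Its boundary is $e_{1\#}\eta-e_{0\#}\eta$, and (F1) gives
$$\mathbb M\Big(\int[\![\gamma]\!]\,d\eta\Big)\le\int\mathbb M([\![\gamma]\!])\,d\eta\le\int\ell\,d\eta.\tag{4}$$

### Coordinates

Let $\mathcal F$ be the set of $1$-Lipschitz functions $E\to[-1,1]$, with the topology of pointwise convergence. Convergence can be checked on a countable dense subset of $E$, so $\mathcal F$ is metrizable and separable. Fix a dense sequence $p_1,p_2,\dots$ in $\mathcal F$.

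**Lemma.**

(a) $\sup_i|p_i(x)-p_i(y)|=\min\{d(x,y),2\}$ *for all $x,y\in E$.*

(b) *Two currents that agree on all the forms $p_i\,dp_j$ are equal.*

(c) *(Chain rule.) If $P=(p_1,\dots,p_n)$ and $\varphi\in C^\infty(\mathbb R^n)$, then*
$$T\big(1\,d(\varphi\circ P)\big)=\sum_{i\le n}T\big((\partial_i\varphi\circ P)\,dp_i\big).$$

*Proof.* (a) The inequality $\le$ is clear. For the converse, approximate $\min\{d(x,\cdot),2\}-1\in\mathcal F$.

(b) By the continuity axiom, the mass bound and dominated convergence, a current is jointly continuous on $\mathcal F\times\mathcal F$. So the two currents agree there. By scaling they agree for all bounded Lipschitz $f$ and $\pi$, and by truncation for all Lipschitz $\pi$.

(c) Put $R(f)=T(f\,d(\varphi\circ P))-\sum_iT(f\,(\partial_i\varphi\circ P)\,dp_i)$. Given $\varepsilon>0$, cover $[-1,1]^n$ by finitely many open balls $B$, on each of which $\sum_i|\partial_i\varphi-c_i|\le\varepsilon$ for some constants $c_i=c_i(B)$. Take a subordinate smooth partition of unity $\chi_B$, and put $f_B=\chi_B\circ P$.

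The function $\varphi\circ P-\sum_i c_ip_i$ is $\varepsilon$-Lipschitz on the open set $P^{-1}(B)$. It therefore agrees there with an $\varepsilon$-Lipschitz function $\pi$ on $E$. By locality,
$$|R(f_B)|=\Big|T(f_B\,d\pi)+\sum_iT\big(f_B\,(c_i-\partial_i\varphi\circ P)\,dp_i\big)\Big|\le2\varepsilon\int f_B\,d\mu .$$
Summing over $B$ gives $|R(1)|\le2\varepsilon\,\mathbb M(T)$. Hence $R(1)=0$. ∎

## 3. Proof of Theorem 1

Let $Q=[-2,2]^{\mathbb N}$ with the product topology. The map $p=(p_1,p_2,\dots):E\to Q$ is continuous and injective.

Let $K$ be the set of curves $\xi=(\xi_i):[0,1]\to Q$ whose coordinates are all $1$-Lipschitz, with uniform convergence of each coordinate. By the Arzelà–Ascoli theorem, $K$ is compact and metrizable. For $\xi\in K$ put
$$A_{ij}(\xi)=\int_0^1\xi_i\,\xi_j'\,dt,\qquad L(\xi)=\text{length of $\xi$ for the distance }\sup_i|y_i-z_i|.$$
Each $A_{ij}$ is continuous on $K$, by $(\ast)$. The length $L$ is a supremum of continuous functions, so it is lower semicontinuous.

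### Step 1. A smooth flow in dimension $n$

By the mass bound and $L^1$–$L^\infty$ duality, there are Borel functions $b_i$ with $|b_i|\le1$ and $T(f\,dp_i)=\int fb_i\,d\mu$.

Fix $n$, and let $P=(p_1,\dots,p_n)$ and $Q_n=(-2,2)^n$. Choose an even probability density $\kappa\in C_c^\infty((-\frac1n,\frac1n)^n)$. Define smooth functions on $\mathbb R^n$ by
$$\rho_t(z)=8^{-n}+\int_E\kappa(z-P)\,d\mu_t,\qquad w_i(z)=\int_E\kappa(z-P)\,b_i\,d\mu\quad(i\le n).$$
Since $\mu\le\mu_t$,
$$\max_i|w_i(z)|\le\int_E\kappa(z-P)\,d\mu\le\rho_t(z).\tag{5}$$
The chain rule for $\varphi=\kappa(z-\cdot)$ gives the continuity equation
$$\partial_t\rho_t(z)=\int_E\kappa(z-P)\,d\nu=-\sum_i\int_E(\partial_i\kappa)(z-P)\,b_i\,d\mu=-\operatorname{div}w(z).$$

The vector field $w/\rho_t$ is smooth and has compact support in $Q_n$. Its flow $X_t$, with $X_0=\mathrm{id}$, therefore consists of diffeomorphisms of $Q_n$. By Liouville's formula,
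$$\frac{d}{dt}\big[\rho_t(X_t)\det\nabla X_t\big]=(\partial_t\rho_t+\operatorname{div}w)(X_t)\,\det\nabla X_t=0 .$$
So $X_t$ carries the measure $\rho_0\,dz$ on $Q_n$ to $\rho_t\,dz$.

By (5), each trajectory $t\mapsto(X_t(z),0,0,\dots)$ belongs to $K$. Let $\eta_n$ be the image of $\rho_0\,dz|_{Q_n}$ under the map sending $z$ to its trajectory. Its total mass is $\mu_0(E)+2^{-n}$.

Under $\eta_n$, the position at time $t$ has density $\rho_t$ and the velocity is $w/\rho_t$. Since $\kappa$ is even, it follows that for $i,j\le n$
$$\int A_{ij}\,d\eta_n=\int z_i\,w_j(z)\,dz=\int_Ep_i\,b_j\,d\mu=T(p_i\,dp_j).\tag{6}$$
In the same way, using (5),
$$\int L\,d\eta_n=\int\max_i|w_i(z)|\,dz\le\mathbb M(T).\tag{7}$$
Finally, let $g\in C(Q)$ depend on finitely many coordinates. As $n\to\infty$,
$$\int g(\xi(t))\,d\eta_n=\int_E\!\int g(P(x)+y)\,\kappa(y)\,dy\,d\mu_t(x)+O(2^{-n})\longrightarrow\int_Eg\circ p\,d\mu_t .\tag{8}$$

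### Step 2. The limit

Since $K$ is compact, a subsequence of $(\eta_n)$ converges weakly to a finite measure $\eta_\infty$ on $K$. The functions $g$ in (8) are dense in $C(Q)$. Hence (6), (7) and (8) give, for all $i$, $j$ and $t$,
$$\int A_{ij}\,d\eta_\infty=T(p_i\,dp_j),\qquad\int L\,d\eta_\infty\le\mathbb M(T),\qquad e_{t\#}\eta_\infty=p_\#\mu_t.\tag{9}$$

### Step 3. The limit curves lie in $E$

Let $E_0$ be a countable union of compact sets that carries $\mu+|\nu|$. On each of these compact sets $p$ is a homeomorphism onto its image. So $p(E_0)$ is a Borel set, and $p^{-1}$ is Borel on it.

By (9), $\eta_\infty$-almost every $\xi$ satisfies $\xi(t)\in p(E_0)$ for all rational $t$. For such $\xi$ and rational $t$, put $\gamma(t)=p^{-1}(\xi(t))$. Part (a) of the Lemma gives
$$d(\gamma(s),\gamma(t))=\sup_i|\xi_i(s)-\xi_i(t)|\le|s-t|\qquad\text{whenever }|s-t|\le1 .$$
Since $E$ is complete, $\gamma$ extends to a curve in $\Gamma$. By continuity $p\circ\gamma=\xi$, and consequently
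$$\ell(\gamma)=L(\xi),\qquad[\![\gamma]\!](p_i\,dp_j)=A_{ij}(\xi).\tag{10}$$
The map $\xi\mapsto\gamma$ is Borel, because the evaluations at rational times generate the Borel $\sigma$-algebra of $\Gamma$. Let $\eta$ be the image of $\eta_\infty$ under this map.

### Step 4. Conclusion

The last identity in (9) gives (3) for rational $t$, hence for all $t$ by continuity. By (9) and (10), the currents $T$ and $\int[\![\gamma]\!]\,d\eta$ agree on every $p_i\,dp_j$, so part (b) of the Lemma gives (1). Then (4), (9) and (10) give
$$\mathbb M(T)\le\int\mathbb M([\![\gamma]\!])\,d\eta\le\int\ell\,d\eta\le\mathbb M(T),$$
which is (2). ∎

## 4. Solenoids

Let $\hat\Gamma$ be the space of $1$-Lipschitz curves $\mathbb R\to\operatorname{spt}T$, with locally uniform convergence. The shifts are $\tau_s\gamma=\gamma(\cdot+s)$.

**Theorem 2.** *Let $T$ be a cycle. There is a shift-invariant Borel measure $\hat\eta$ on $\hat\Gamma$, of total mass $\mathbb M(T)$, with the following properties. For $\hat\eta$-almost every $\gamma$, the limit*
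$$S_\gamma=\lim_{t\to\infty}\frac1{2t}[\![\gamma|_{[-t,t]}]\!]$$
*exists on every form. It is a cycle in $E$ with $\mathbb M(S_\gamma)=1$ and $\operatorname{spt}S_\gamma=\overline{\gamma(\mathbb R)}$. Moreover,*
$$T=\int S_\gamma\,d\hat\eta,\qquad\mathbb M(T)=\int\mathbb M(S_\gamma)\,d\hat\eta.$$

For compactly supported $T$ this gives [PS2, Corollary 4.5]. For general $T$, [PS2, Theorem 4.4] obtains the limit only as a current in a compactification with a smaller distance. That statement follows from Theorem 2, since functions that are Lipschitz for the smaller distance are Lipschitz for $d$.

As in [PS2], we use Birkhoff's ergodic theorem and the following compactness theorem.

**(F3)** [AK, Theorem 5.2] If $S_h$ are normal currents and the measures $\|S_h\|+|\partial S_h|$ are bounded and uniformly tight, then a subsequence converges on every form to a normal current.

*Proof.* Normalize so that $\mathbb M(T)=1$.

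**The invariant measure.** Since $\nu=0$, the density $\rho$ in Step 1 does not depend on $t$. The flow is then autonomous, is defined for all $t\in\mathbb R$, and preserves $\rho\,dz$.

Run Section 3 with curves defined on $\mathbb R$ and locally uniform convergence, still computing $A_{ij}$ and $L$ on $[0,1]$. The space $K$ remains compact. Each $\eta_n$ is shift-invariant, hence so is $\eta_\infty$. The correspondence $\xi=p\circ\gamma$ commutes with shifts. We obtain a shift-invariant probability $\hat\eta$ on $\hat\Gamma$ such that, for every form $\omega$,
$$T(\omega)=\int F_\omega\,d\hat\eta,\qquad\text{where }F_\omega(\gamma)=[\![\gamma|_{[0,1]}]\!](\omega).$$

Let $\mathcal I$ be the $\sigma$-algebra of shift-invariant Borel sets. For every bounded Borel $F$, Birkhoff's theorem gives
$$\frac1{2t}\int_{-t}^tF(\tau_s\gamma)\,ds\to\mathbb E[F\mid\mathcal I](\gamma)\qquad\text{for almost every }\gamma.\tag{11}$$

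**Occupation measures.** Put $m_{\gamma,t}=\frac1{2t}\int_{-t}^t\delta_{\gamma(s)}\,ds$. Let $m_\gamma$ be a regular conditional law of $\gamma(0)$ given $\mathcal I$. It is a probability on $E$, and $m_{\tau_s\gamma}=m_\gamma$.

Apply (11) to $F=1_U(\gamma(0))$, with $U$ in a countable base of $E$ that is closed under finite unions. By the portmanteau theorem, $m_{\gamma,t}\to m_\gamma$ narrowly for almost every $\gamma$. In particular $\operatorname{spt}m_\gamma\subset\overline{\gamma(\mathbb R)}$.

For each such $U$, conditioning on $\mathcal I$ shows that the set $\{\gamma:\gamma(0)\in U,\ m_\gamma(U)=0\}$ is null. So $\gamma(0)\in\operatorname{spt}m_\gamma$ almost surely. By invariance the same holds at all rational times. Hence $\operatorname{spt}m_\gamma=\overline{\gamma(\mathbb R)}$ almost surely.

**The limit currents.** Put $S_{\gamma,t}=\frac1{2t}[\![\gamma|_{[-t,t]}]\!]$. Then $\|S_{\gamma,t}\|\le m_{\gamma,t}$ and $\mathbb M(\partial S_{\gamma,t})\le1/t$. For $F=F_\omega$, the average in (11) equals $S_{\gamma,t}(\omega)+O(1/t)$. So, for each $\omega$,
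$$S_{\gamma,t}(\omega)\to\mathbb E[F_\omega\mid\mathcal I](\gamma)\qquad\text{for almost every }\gamma.\tag{12}$$

Fix $\gamma$ such that $m_{\gamma,t}\to m_\gamma$ and (12) holds for all the forms $p_i\,dp_j$. Along any sequence $t_h\to\infty$, the measures $m_{\gamma,t_h}+|\partial S_{\gamma,t_h}|$ converge narrowly, so they are uniformly tight by Prokhorov's theorem. By (F3), a subsequence of $S_{\gamma,t_h}$ converges to a current. By part (b) of the Lemma, all such limits coincide.

Thus $S_\gamma$ exists. Passing to the limit in the bounds above gives $\partial S_\gamma=0$ and $\|S_\gamma\|\le m_\gamma$. Integrating (12) gives $T=\int S_\gamma\,d\hat\eta$.

Finally, choose finite sums of forms $\Omega_k$, admissible in (F1), with $T(\Omega_k)\to1$. The measurable function $G(\gamma)=\sup_kS_\gamma(\Omega_k)$ satisfies $G(\gamma)\le\mathbb M(S_\gamma)\le1$ and $\int G\,d\hat\eta\ge1$. So $\mathbb M(S_\gamma)=1$ almost everywhere. This forces $\|S_\gamma\|=m_\gamma$, and therefore $\operatorname{spt}S_\gamma=\overline{\gamma(\mathbb R)}$. ∎

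## 5. Acyclic currents

This section is not needed for Theorems 1 and 2. It shows that [PS1, Theorem 5.1], the starting point of the original proof, follows from Theorem 1. The exhaustion argument is in the spirit of [Sm].

A current $T$ is *acyclic* if the only cycle $C$ with $\mathbb M(C)+\mathbb M(T-C)\le\mathbb M(T)$ is $C=0$.

**Corollary 3.** *If $T$ is normal and acyclic, then (1) and (2) hold for a finite measure $\sigma$ on Lipschitz curves $[0,1]\to\operatorname{spt}T$ with $e_{0\#}\sigma=\nu^-$ and $e_{1\#}\sigma=\nu^+$. Almost every curve is injective when parametrized by arc length.*

*Proof.* Replacing $d$ by $\lambda d$ multiplies mass measures of 1-currents and lengths by $\lambda$, and leaves $\nu$ unchanged. So Theorem 1 gives a measure $\eta$ on $\lambda^{-1}$-Lipschitz curves that satisfies (1) and (2), with endpoint distributions $\lambda\mu+\nu^-$ and $\lambda\mu+\nu^+$.

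Let $g^\pm\in[0,1]$ be the density of $\nu^\pm$ with respect to $\lambda\mu+\nu^\pm$, and put
$$\sigma_1=g^-(\gamma(0))\,g^+(\gamma(1))\,\eta .$$
Then $e_{0\#}\sigma_1\le\nu^-$ and $e_{1\#}\sigma_1\le\nu^+$. Since $ab\ge a-(1-b)$ on $[0,1]^2$, the total mass of $\sigma_1$ is at least $\nu^-(E)-\lambda\mathbb M(T)$. For small $\lambda$ it is therefore at least $\frac12\nu^-(E)$. (This is trivial if $\nu=0$.)

The remainder $T_1=\int[\![\gamma]\!]\,d(\eta-\sigma_1)$ satisfies $\mathbb M(T_1)\le\mathbb M(T)-\int\ell\,d\sigma_1$. The positive and negative parts of its boundary are $\nu^+-e_{1\#}\sigma_1$ and $\nu^--e_{0\#}\sigma_1$, so the boundary mass has at least halved.

Repeat with $T_1$, and so on. The sum $\sigma=\sum_k\sigma_k$ has endpoint distributions $\nu^-$ and $\nu^+$. The remainders converge in mass to the cycle $C=T-\int[\![\gamma]\!]\,d\sigma$, and
$$\mathbb M(C)+\mathbb M(T-C)\le\mathbb M(C)+\int\ell\,d\sigma\le\mathbb M(T).$$
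Hence $C=0$. This gives (1) for $\sigma$, and (2) follows from (4).

For injectivity, fix rationals $0\le a<b\le1$. Let $B$ be the closed set of curves for which $\gamma([0,a])$ meets $\gamma([b,1])$. For $\gamma\in B$, let $s$ be the first time with $\gamma(s)\in\gamma([b,1])$, and let $t$ be the first time in $[b,1]$ with $\gamma(t)=\gamma(s)$. Both are Borel functions of $\gamma$. Put
$$C'=\int_B[\![\gamma|_{[s,t]}]\!]\,d\sigma,\qquad\Lambda=\int_B\ell(\gamma|_{[s,t]})\,d\sigma .$$
Then $C'$ is a cycle with $\mathbb M(C')\le\Lambda$ and $\mathbb M(T-C')\le\mathbb M(T)-\Lambda$. So $C'=0$, and then $\Lambda=0$. Thus almost every $\gamma\in B$ is constant on $[a,b]$.

Varying $a$ and $b$, almost every $\gamma$ is constant between any two times at which it takes the same value. Its arc-length parametrization is therefore injective. ∎
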